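# An elementary proof of the slope obstruction of Caro and D'Addezio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro and D'Addezio proved that, on a smooth affine variety, the map from rigid to convergent cohomology kills all Frobenius slopes outside an explicit interval. We give a short proof that writes down a primitive of each such class as a geometric series, either in Frobenius or in Dwork's left inverse of Frobenius. The only structure theorem used is the Dieudonné–Manin classification over a field. The proof also removes the hypothesis that the coefficients have constant slopes.

## 1. Statement and earlier work

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$ and $K=W[1/p]$, and let $\sigma$ denote the Frobenius on Witt vectors. An *isocrystal over $k$* is a finite-dimensional $K$-vector space with a $\sigma$-semilinear bijection $F$. If $H$ is any $K$-vector space with a $\sigma$-semilinear endomorphism, $H^{[\gamma]}$ denotes the sum of its sub-isocrystals of pure slope $\gamma$.

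The main theorem of Caro and D'Addezio is the following.

**Theorem A** ([CD, Theorems 1.1.3 and 5.3.1]). *Let $X$ be a smooth affine $k$-scheme and let $\gamma\in\mathbb Q$. Let $\mathcal M^\dagger$ be an overconvergent $F$-isocrystal on $X$ with constant slopes in $[\alpha,\beta]$, and let $\mathcal M$ be the associated convergent $F$-isocrystal. If $i\notin[\gamma-\beta,\gamma-\alpha+1]$, then the comparison map*
$$H^i_{\rm rig}(X,\mathcal M^\dagger)\longrightarrow H^i_{\rm conv}(X,\mathcal M)$$
*kills $H^i_{\rm rig}(X,\mathcal M^\dagger)^{[\gamma]}$.*

From it they deduce a bound in terms of Hodge numbers and a negative answer to a question of Esnault, Kisin and Petrov. Both are recovered in §4.

### Earlier proofs

The shortest earlier proof known to me is a dévissage to a vanishing theorem of Drinfeld and Kedlaya for unit-root coefficients [DK, Proposition 3.1.4]. It rests on three theorems.

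1. The slope filtration theorem ([Ka], [Ke2, §4]) reduces to coefficients with a single slope. This is where constancy of the slopes is needed.
2. The correspondence between unit-root $F$-isocrystals and $p$-adic local systems [Cr] provides, after a fractional twist, a lattice stable under Frobenius and the connection.
3. The Cartier isomorphism, in the form due to Mazur and Berthelot–Ogus, is applied to the de Rham complex of that lattice to treat the range $\gamma>\beta+i$.

The proof in [CD] follows this route and refines it integrally, using a fractional Nygaard filtration and syntomic cohomology. Related slope bounds for rigid cohomology itself are due to Kedlaya [Ke1, §5.4].

### What is new

We prove the following stronger statement without using any of (1)–(3).

**Theorem B.** *Let $X$ be a smooth affine $k$-scheme. Let $\mathcal M$ be a convergent $F$-isocrystal on $X$ whose slopes at the generic points of $X$ lie in $[\alpha,\beta]$. Let $V$ be an isocrystal over $k$ of pure slope*
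$$\gamma\notin[\alpha+i-1,\ \beta+i].$$
*Then every $K$-linear map $V\to H^i_{\rm conv}(X,\mathcal M)$ that commutes with Frobenius is zero.*

Theorem A follows at once. The two conditions on $(i,\gamma)$ are equivalent, and the comparison map commutes with Frobenius, so Theorem B applies to each sub-isocrystal of slope $\gamma$ in $H^i_{\rm rig}(X,\mathcal M^\dagger)$.

Theorem B allows the Newton polygon to jump. For example, it applies to the relative $H^1$ of a family of elliptic curves with both ordinary and supersingular fibres, where there is no slope filtration.

The proof rests on two observations.

- Only the growth rate of the powers of Frobenius matters, and this can be read off at the generic point. This replaces (1) and (2).
- The statement does not involve $\dim X$ and passes to retracts, so we may assume that $X$ has global étale coordinates. Frobenius then has an explicit left inverse on the de Rham complex. This replaces (3).

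The individual tools are classical. The geometric series in Frobenius, which treats $\gamma<\alpha+i-1$, appears for unit-root coefficients in [DK, §3.2] and for trivial coefficients in [CD, §1.2]. The left inverse is Dwork's operator $\psi$ ([Dw]; see also [vdP]), and its role is similar to that of the Verschiebung in [DK, §3.3]. The retraction is the standard étale tubular neighbourhood. The relation between slopes and growth is a weak form of the slope estimates in [Ka].

I do not reprove the integral and syntomic refinements in [CD], or its results on separation, on injectivity in special cases, and on arithmetic $D$-modules.

## 2. Background

We use the following foundational facts about convergent cohomology (see [Be], [LS]) and about slopes (see [Ka]). We write $H^i$ for $H^i_{\rm conv}$.

**Functoriality.** A morphism $f\colon X'\to X$ of smooth $k$-schemes induces maps $H^i(X,\mathcal M)\to H^i(X',f^*\mathcal M)$. They commute with Frobenius and are compatible with composition.

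**The de Rham complex.** Let $X=\operatorname{Spec}A_0$ be smooth. Let $A$ be a $p$-adically complete flat $W$-algebra lifting $A_0$, and let $\varphi\colon A\to A$ be a $\sigma$-semilinear lift of the absolute Frobenius. Put $A_K=A[1/p]$, and let $\Omega^\bullet$ be the complex of continuous differential forms of $A/W$.

A convergent $F$-isocrystal $\mathcal M$ gives a finite projective $A_K$-module $M$ with an integrable connection $\nabla$ and a $\varphi$-semilinear map $F\colon M\to M$. The linearisation $A\otimes_{\varphi,A}M\to M$ of $F$ is bijective. On the complex
$$C^\bullet=(M\otimes_A\Omega^\bullet,\nabla)$$
the map $F(m\otimes\omega)=F(m)\otimes\varphi(\omega)$ commutes with $\nabla$. This complex computes $H^i(X,\mathcal M)$ together with its Frobenius.

The dual module $M^\vee$ has a Frobenius, characterised by
$$(F\ell)(Fm)=\varphi(\ell(m))\qquad(\ell\in M^\vee,\ m\in M).$$

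**Generic slopes.** Suppose that $X$ is connected. Let $\kappa$ be an algebraic closure of its function field, and put $L=W(\kappa)[1/p]$. The $p$-adic completion of $\varinjlim_\varphi A$ is the Witt ring of the perfection of $A_0$. Hence the inclusion $A_0\subset\kappa$ lifts to a homomorphism
$$\iota\colon A\to W(\kappa),\qquad \iota\varphi=\sigma\iota .$$
The generic slopes of $\mathcal M$ are by definition the slopes of the isocrystal $M_L=M\otimes_{A_K}L$ over $\kappa$. By the Dieudonné–Manin classification, there are an integer $s\ge1$ and a basis $(v_b)$ of $M_L$ with
$$F^sv_b=p^{s\mu_b}v_b,$$
where the $\mu_b$ are these slopes.

## 3. Proof of Theorem B

### Step 1. Reduction to fixed classes

We have
$$H^i(X,V^\vee\otimes_K\mathcal M)=\operatorname{Hom}_K\bigl(V,H^i(X,\mathcal M)\bigr),$$
and Frobenius acts on the right side by $u\mapsto F\circ u\circ F_V^{-1}$. Its fixed elements are therefore the maps that commute with Frobenius. The generic slopes of $V^\vee\otimes\mathcal M$ lie in $[\alpha-\gamma,\beta-\gamma]$. Replacing $\mathcal M$ by $V^\vee\otimes\mathcal M$, we are reduced to the following claim.

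> $(*)$ If $\alpha+i-1>0$ or $\beta+i<0$, then every class in $H^i(X,\mathcal M)$ fixed by $F$ is zero.

We may assume that $X$ is connected.

### Step 2. Reduction to global coordinates

Embed $X$ as a closed subscheme of $\mathbb A^N_k$. Since $X$ is smooth and affine, its tangent bundle $T$ has a complement $E$ in the trivial bundle $X\times\mathbb A^N$. Consider the morphism
$$E\to\mathbb A^N,\qquad (x,v)\mapsto x+v .$$
Along the zero section its differential is the isomorphism $T\oplus E\to X\times\mathbb A^N$, so it is étale there.

The zero section and the non-étale locus are disjoint closed subsets of the affine scheme $E$. Choose a function $g$ on $E$ equal to $1$ on the first and to $0$ on the second. Then $Z=\{g\ne0\}$ is affine, connected and étale over $\mathbb A^N$, and the projection $\pi\colon Z\to X$ has a section.

By functoriality, $H^i(X,\mathcal M)\to H^i(Z,\pi^*\mathcal M)$ is injective and commutes with $F$. Since $\pi$ is dominant, $\pi^*\mathcal M$ has the same generic slopes as $\mathcal M$. So we may replace $X$ by $Z$ and assume that $X$ has étale coordinates $t_1,\dots,t_N$.

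Let $A$ be the $p$-adically complete lift of $A_0$ that is formally étale over $W\langle t_1,\dots,t_N\rangle$. Let $\varphi$ be the Frobenius lift with $\varphi(t_l)=t_l^p$.

For $I\subseteq\{1,\dots,N\}$ write $t_I=\prod_{l\in I}t_l$ and $dt_I=\bigwedge_{l\in I}dt_l$. Then $C^j=\bigoplus_{|I|=j}M\,dt_I$, and
$$F(m\,dt_I)=p^{j}\,t_I^{\,p-1}F(m)\,dt_I\qquad(|I|=j).\tag{3.1}$$

### Step 3. A left inverse of Frobenius

Let $a$ range over $\{0,\dots,p-1\}^N$. Every element of $A$ can be written uniquely as
$$\sum_a t^a\varphi(f_a),\qquad f_a\in A.\tag{3.2}$$
This holds modulo $p$ because étale coordinates form a $p$-basis. It then holds in $A$ because $A$ is $p$-adically complete and $p$-torsion free.

Since $A\otimes_{\varphi,A}M\to M$ is bijective, every element of $M$ is uniquely $\sum_at^aF(m_a)$ with $m_a\in M$. Thus
$$C^j=\bigoplus_{a,\ |I|=j}t^aF(M)\,dt_I .$$
Define an additive map $\Psi\colon C^j\to C^j$ by
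$$\Psi\bigl(t^aF(m)\,dt_I\bigr)=\begin{cases}p^{-j}\,m\,dt_I&\text{if }t^a=t_I^{\,p-1},\\[2pt]0&\text{otherwise.}\end{cases}\tag{3.3}$$

**Lemma 1.** *We have $\Psi F=\mathrm{id}$ and $\Psi\nabla=\nabla\Psi$.*

*Proof.* The first identity follows from (3.1). In particular, $F$ is injective on $C^\bullet$.

Give the summand $t^aF(M)\,dt_I$ the weight $a+\mathbf 1_I\in(\mathbb Z/p)^N$, where $\mathbf 1_I$ is the indicator vector of $I$. Multiplication by $t_l$ or by $dt_l$ raises the weight by the $l$-th unit vector. (For multiplication by $t_l$ when $a_l=p-1$, use $t_l^pF(m)=F(t_lm)$.)

By (3.1) and (3.3), the part of weight zero is $F(C^\bullet)$, and $F\Psi$ is the projection onto it. The formula
$$\nabla\bigl(t^aF(m)\,dt_I\bigr)=t^aF(\nabla m)\wedge dt_I+F(m)\,d(t^a)\wedge dt_I$$
shows that $\nabla$ preserves weights, so it commutes with this projection. Hence
$$F\Psi\nabla=\nabla F\Psi=F\nabla\Psi,$$
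and we may cancel $F$. $\square$

### Step 4. Growth of the iterates

Give $A_K$ the $p$-adic norm with unit ball $A$ and $|p|=p^{-1}$. Since $M$ is finite projective, there are $e_1,\dots,e_r\in M$ and $\ell_1,\dots,\ell_r\in M^\vee$ such that $m=\sum_c\ell_c(m)e_c$ for all $m\in M$. Put
$$\Bigl\|\sum_I m_I\,dt_I\Bigr\|=\max_{I,c}|\ell_c(m_I)| .$$
This makes $C^j$ an ultrametric Banach space, since it is embedded as a direct summand of a finite free $A_K$-module. By the Leibniz rule, $\nabla$ is continuous.

**Lemma 2.** *For every $x\in C^j$, as $n\to\infty$,*
$$\|F^nx\|=O\bigl(p^{-n(\alpha+j)}\bigr),\qquad \|\Psi^nx\|=O\bigl(p^{\,n(\beta+j)}\bigr).$$

*Proof.* We first show that, for fixed $m\in M$ and $\ell\in M^\vee$,
$$|\ell(F^nm)|=O(p^{-n\alpha}),\qquad |(F^n\ell)(m)|=O(p^{\,n\beta}).\tag{3.4}$$
The map $\iota$ is injective modulo $p$, so $A_K\to L$ is an isometry. It commutes with Frobenius, so we may check (3.4) in $M_L$ and its dual.

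Expand $m$ in the basis $(v_b)$ and $\ell$ in the dual basis $(v_b^*)$. We have
$$F^sv_b=p^{s\mu_b}v_b,\qquad F^sv_b^*=p^{-s\mu_b}v_b^*,\qquad \alpha\le\mu_b\le\beta .$$
Since $\sigma$ is an isometry of $L$, this gives (3.4) for $n$ in each residue class modulo $s$, and hence for all $n$.

It suffices to prove the lemma for $x=m\,dt_I$. By (3.1),
$$F^nx=p^{nj}\,t_I^{\,p^n-1}F^n(m)\,dt_I,$$
so the bound for $F^nx$ follows from the first estimate in (3.4).

Let $\psi$ be the operator (3.3) for the trivial coefficients $M=A_K$. By (3.2) it maps $\Omega^j$ into $p^{-j}\Omega^j$, so it has norm at most $p^j$. Extend each $\ell\in M^\vee$ coefficientwise to a map $C^j\to\Omega^j[1/p]$. Then
$$\ell(\Psi z)=\psi\bigl((F\ell)(z)\bigr)\qquad(z\in C^j).$$
Indeed, $F\ell$ sends $t^aF(m')\,dt_J$ to $t^a\varphi(\ell(m'))\,dt_J$, so the identity follows from (3.3).

Iterating gives $\ell(\Psi^nx)=\psi^n\bigl((F^n\ell)(x)\bigr)$. Therefore
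$$\|\Psi^nx\|\le p^{nj}\max_c|(F^n\ell_c)(m)|,$$
and the second estimate in (3.4) finishes the proof. $\square$

### Step 5. The primitive

We now prove $(*)$. Let $x\in C^i$ be a cocycle whose class is fixed by $F$. Write
$$Fx-x=\nabla y,\qquad y\in C^{i-1},$$
with $y=0$ if $i=0$.

*Suppose that $\alpha+i-1>0$.* Telescoping gives
$$F^nx-x=\nabla\bigl(y+Fy+\dots+F^{n-1}y\bigr).$$
By Lemma 2, both $F^nx$ and $F^ny$ tend to $0$. Hence
$$x=-\nabla\sum_{n\ge0}F^ny .$$

*Suppose that $\beta+i<0$.* By Lemma 1, $x-\Psi x=\nabla\Psi y$. Telescoping gives
$$x-\Psi^nx=\nabla\bigl(\Psi y+\dots+\Psi^ny\bigr).$$
By Lemma 2, both $\Psi^nx$ and $\Psi^ny$ tend to $0$. Hence
$$x=\nabla\sum_{n\ge1}\Psi^ny .$$

In both cases $x$ is exact. This proves $(*)$, and with it Theorems B and A. $\blacksquare$

## 4. Consequences for de Rham cohomology

For completeness we derive the two applications in [CD]. We use Berthelot's comparison theorem [BO, §7]: the crystalline cohomology of the special fibre of a smooth formal $W$-scheme is functorially its de Rham cohomology. In particular:

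- $H^i_{\rm cris}(X_k/W)_K=H^i_{\rm conv}(X_k,\mathcal O)$ for $X$ smooth and affine over $W$, compatibly with Frobenius;
- $H^i_{\rm cris}(Y_k/W)=H^i_{\rm dR}(Y/W)$ for $Y$ smooth and proper over $W$.

### The Hodge number bound

**Corollary** ([CD, Theorem 1.1.2]). *Let $Y$ be smooth and proper over $W$, and let $X\subseteq Y$ be an affine open subscheme. The image of*
$$H^i_{\rm dR}(Y_K/K)\to H^i_{\rm dR}(X_K/K)\to H^i_{\rm cris}(X_k/W)_K$$
*has dimension at most $2h^{i,0}(Y_K)+h^{i-1,1}(Y_K)$.*

The deduction is that of [CD]. As there, it uses the Newton-above-Hodge theorem ([Fa], with [Fo, 4.4.6]), which played no part in §3. That theorem says the following. Form the list of *Hodge weights*, in which $j$ occurs $h^{j,i-j}(Y_K)$ times. Then the Newton polygon of $H=H^i_{\rm cris}(Y_k/W)_K$ lies on or above the convex polygon with these weights as slopes, and has the same endpoints. Consequently, the sum of the $q$ largest slopes of $H$ is at most the sum of the $q$ largest Hodge weights.

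*Proof.* The composite is the restriction map $H\to H^i_{\rm cris}(X_k/W)_K$, so it commutes with Frobenius. By Theorem B with $\mathcal M=\mathcal O$ and $\alpha=\beta=0$, it kills the summands of $H=\bigoplus_\gamma H^{[\gamma]}$ with $\gamma<i-1$. Its rank is therefore at most the number $q$ of slopes of $H$ that are $\ge i-1$, counted with multiplicity.

All Hodge weights are at most $i-2$, except for $h^{i,0}$ weights equal to $i$ and $h^{i-1,1}$ weights equal to $i-1$. Thus
$$(i-1)q\le(i-2)q+2h^{i,0}+h^{i-1,1},$$
which gives $q\le 2h^{i,0}+h^{i-1,1}$. $\square$

### The question of Esnault, Kisin and Petrov

Let $X$ be the complement of a relative normal crossing divisor in a smooth proper $W$-scheme. The question [CD, Question 1.1.1] asks whether $H^i_{\rm dR}(X/W)\to H^i_{\rm cris}(X_k/W)$ is injective, at least after inverting $p$. The following counterexample is an instance of the vanishing of Chern classes noted in [CD, §1.2].

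Let $U$ be the complement of the diagonal in $\mathbb P^1_W\times\mathbb P^1_W$, and put $X=U\times U$. The diagonal is ample, so $X$ is affine. Its complement in $(\mathbb P^1_W)^4$ is a relative normal crossing divisor.

Projection to the first and third factors makes $X$ a Zariski locally trivial $\mathbb A^2$-bundle over $S=\mathbb P^1_W\times\mathbb P^1_W$. By homotopy invariance in characteristic zero, a generator of $H^4_{\rm dR}(S/W)\cong W$ pulls back to a non-torsion class $\xi\in H^4_{\rm dR}(X/W)$.

The isocrystal $H^4_{\rm cris}(S_k/W)_K$ has slope $2\notin[3,4]$. By Theorem B, $\xi$ maps to zero in $H^4_{\rm cris}(X_k/W)_K$. Some $p^n\xi$ is then a non-torsion element of the kernel of $H^4_{\rm dR}(X/W)\to H^4_{\rm cris}(X_k/W)$. So injectivity fails both integrally and after inverting $p$.
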